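\documentclass[12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[left=1.3in,right=1.3in,top=1.4in,bottom=1.4in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Si}{\Sigma}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Mod}{\mathrm{Mod}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\title[Positive factorizations without $\bar\partial$-estimates]
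{Positive factorizations of some pseudoperiodic homeomorphisms,
without $\bar\partial$-estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We revisit the statement of Portilla Cuadrado that the monodromy of a reduced
function $f$ on a normal surface singularity is a product of right-handed Dehn
twists. We do not prove it at full strength. We show that the extension of $f$
on which the original proof rests does not exist for general $f$ unless the
singularity is rational, so that, to our knowledge, the full statement is
unproved. With one exact sequence in place of the $\bar\partial$-estimates, we
determine when the extension exists and prove the statement in all those cases.
They include every reduced $f\in\mm^{2p_g}$. Elementary perturbations also cover
smoothable singularities, cones over curves, and freely periodic homeomorphisms
with connected boundary, planar quotient and positive fractional Dehn twist
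coefficient.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The question studied here concerns mapping classes, but it comes from
singularity theory. If $f:(\C^2,0)\to(\C,0)$ is a reduced germ, adding a small
general linear form splits its critical point into Morse points and leaves the
Milnor fibration unchanged. Each Morse point contributes a right-handed Dehn
twist, so the monodromy of $f$ has a {\bf positive factorization}. On a normal
surface singularity $(X,0)$ the same perturbation leaves behind the singular
point of $X$, whose contribution is unknown. The main theorem of Portilla
Cuadrado's paper \cite[Theorem 4.3]{Por} asserts that the conclusion persists:
\begin{quote}
{\bf (P)} The monodromy of every reduced germ $f:(X,0)\to(\C,0)$ has a positive
factorization.
\end{quote}
By work of Pichon \cite{Pic}, this is the same as saying that every fully
right-veering homeomorphism has a positive factorization.

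The argument of \cite{Por} has three steps. The minimal resolution $\tilde X$ is
deformed, following Bogomolov and de Oliveira \cite{BO}, into surfaces $X_t$
without compact curves. Then $f$ is extended to holomorphic functions $f_t$ on
the $X_t$ by solving a family of $\bar\partial$-problems
\cite[Proposition 4.1]{Por}. Finally, Picard--Lefschetz theory is applied
to~$f_t$.

Our aim was to simplify the second step, which carries all the analysis. One
exact sequence does this, but it also shows that the step is false in general.
The functions that extend form a subalgebra of $\calO_{X,0}$ whose codimension
is the geometric genus $p_g$ (Propositions \ref{prop:extension} and
\ref{prop:converse}). Example \ref{ex:elliptic} exhibits the failure by a
residue computation that can be read on its own.

This paper therefore falls short of (P). We know neither a complete proof nor a
counterexample. We prove the conclusion of (P) in the following cases (Theorem
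\ref{thm:main} and Corollary \ref{cor:periodic}), where $\mm$ is the maximal
ideal of $\calO_{X,0}$.
\begin{itemize}
\item The extension required in \cite{Por} exists. This happens for all
$f\in\mm^{2p_g}$, and so for all $f$ if $X$ is rational.
\item $X$ is smoothable, for instance a complete intersection.
\item Some element of $\mm$ vanishes to order one along every exceptional curve
of a modification of $X$ with smoothable singularities. This includes many
singularities that are not smoothable.
\item The monodromy is freely periodic, with connected boundary and quotient of
genus zero.
\end{itemize}

The ingredients have known sources. The role of $p_g$ in blowing down a
deformation of a resolution goes back to Riemenschneider \cite{Rie} and Wahl
\cite{Wah}. Popescu-Pampu \cite{Pop} contracted the deformation of \cite{BO} to
a smoothing of a possibly non-normal singularity. Our subalgebra is the local
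ring of that singularity, and its codimension is the extreme case of the
inequality $\delta\le p_g$ for smoothable non-normal singularities; see
\cite{Ste}. Catlin and Lempert \cite{CL} found that holomorphic functions can
be unstable under deformations of a strongly pseudoconvex surface. Perturbing a
function on a singular space towards a general one is the method of Siersma
\cite{Sie} and Tib\u{a}r \cite{Tib}. For the related problem of splitting
compact singular fibers, see Takamura \cite{Tak} and Kim \cite{Kim}. Moving the
branch curve of a cover, as in Corollary \ref{cor:periodic}, is a standard device
there \cite{SV}.

\subsection*{Outline of the paper}
Section \ref{sec:complex} states the results we quote about surface
singularities. Section \ref{sec:mcg} fixes conventions on mapping classes and
records the form of Picard--Lefschetz theory that we use. In Section
\ref{sec:main} we prove the main theorem and then explain why the extension
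argument goes no further. Section \ref{sec:consequences} gives two topological
criteria and the questions that remain.

\section{Preliminaries on surface singularities and deformations}
\label{sec:complex}

\begin{notation}
Throughout, $(X,0)$ is a normal complex surface germ, with local ring $R$ and
maximal ideal $\mm$. Normalizing an isolated singularity does not change the
monodromies that we consider. A non-zero $f\in\mm$ is {\bf reduced} if its
divisor has no multiple component. Functions on $X$ and their pullbacks are
denoted by the same letter.

A {\bf modification} is a proper map $X'\to X$ from a normal surface which is an
isomorphism over $X\setminus\{0\}$. If $\pi:\tilde X\to X$ is a resolution, the
{\bf geometric genus} is $p_g=\dim(R^1\pi_*\calO_{\tilde X})_0$. The germ is
{\bf rational} if $p_g=0$. This depends only on the resolution graph \cite{Art},
which is then called rational too. The germ is {\bf smoothable} if it is the
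zero fiber of a flat germ $(\calY,y)\to(\C,0)$ whose other fibers are smooth.
\end{notation}

We quote three results. The first is also the starting point of \cite{Por}.

\begin{thm}[{Bogomolov--de Oliveira \cite[Theorem 2]{BO}}]\label{thm:BO}
Let $\tilde X$ be the minimal resolution of a small Stein representative of a
singular germ $(X,0)$. There are a complex threefold $\calX$ and a holomorphic
submersion $t:\calX\to Q$ onto a disk about $0\in\C$, trivial as a $C^\infty$
fibration, such that $X_0=\tilde X$ and no fiber $X_t$ with $t\ne0$ contains a
compact curve.
\end{thm}

\begin{thm}[Riemenschneider \cite{Rie}, Knorr--Schneider \cite{KS}]
\label{thm:convex}
Let $t:\calX\to Q$ be a holomorphic submersion onto a disk, whose zero fiber is
strongly pseudoconvex with exceptional set $E$. Then $E$ has a holomorphically
convex open neighborhood in $\calX$.
\end{thm}

Indeed, by \cite{Rie} the map $t$ is $1$-convex on a suitable neighborhood of
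$E$, and by \cite{KS} a $1$-convex map is holomorphically convex locally over
its base. The last result is needed only for Corollary \ref{cor:graph}. It is
the case $D=E$ of \cite[4.1]{CNP}.

\begin{thm}[Caubel--N\'emethi--Popescu-Pampu]\label{thm:CNP}
Let $E=\sum E_i$ be the exceptional divisor of a good resolution of $(X,0)$.
Let $g_i$ be the genus of $E_i$ and let $v_i=E_i\cdot(E-E_i)$. If
\begin{equation}\label{eq:heavy}
-E_i^2\ge 2(v_i+g_i)\quad\text{for all } i,
\end{equation}
then some $h\in\mm$ vanishes to order exactly one along every $E_i$.
\end{thm}

\section{Preliminaries on mapping classes and monodromy}\label{sec:mcg}

For a compact oriented surface $\Si$ with non-empty boundary, $\Mod(\Si)$ is the
group of diffeomorphisms fixing $\partial\Si$ pointwise, up to isotopy relative
to $\partial\Si$. We call a class {\bf positive} if it is a product, possibly
empty, of right-handed Dehn twists. Twists about separating and
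boundary-parallel curves are allowed. Positivity is preserved by products, by
conjugation, and by extension by the identity to a larger surface.

\begin{definition}
Let $\Si$ be connected. A class $\phi\in\Mod(\Si)$ is {\bf fully right-veering}
if, for some $n\ge1$, the class $\phi^n$ is a product of positive powers of
right-handed twists about disjoint curves, among which there is a curve parallel
to each boundary component. Equivalently, $\phi$ is pseudoperiodic and its
fractional Dehn twist coefficients and screw numbers are positive.
\end{definition}

\begin{thm}[{Pichon \cite[Th\'eor\`eme 5.4]{Pic}}]\label{thm:pichon}
Up to conjugation, the fully right-veering classes are exactly the monodromies
of reduced germs on normal surface singularities.
\end{thm}

We need monodromies in a setting slightly wider than that of germs.

\begin{definition}
Let $S$ be a normal complex surface, $f:S\to\C$ a holomorphic function,
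$\rho:S\to\RR$ a smooth function and $\delta>0$. A point is {\bf special} if it
is a singular point of $S$ or a critical point of $f$. Suppose that
\[
W=\{\rho\le0,\ |f|\le\delta\}
\]
is compact, and let $\partial W$ be the part of $W$ where $\rho=0$ or
$|f|=\delta$. We call $(W,f)$ a {\bf tube} if $\partial W$ has no special point
and $(f,\rho):S\to\C\times\RR$ is a submersion along $W\cap\{\rho=0\}$.
\end{definition}

In a tube, $f$ is a surface bundle over the circle of radius $\delta$. The
boundaries of its fibers form a bundle that extends over the disk, and which
therefore has a trivialization that is unique up to homotopy. This defines the
{\bf monodromy} of the tube in $\Mod(\Si)$, up to conjugation, where $\Si$ is
the fiber. A reduced germ $f$ on $(X,0)\subset(\C^N,0)$ has a {\bf Milnor tube},
given by $\rho=|x|^2-r^2$ and $0<\delta\ll r\ll1$, with no special point other
than $0$ \cite{Le}. The monodromy of the germ is the monodromy of this tube. The
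preimage of the Milnor tube in a modification is a tube with the same monodromy.

The following lemma collects the standard facts about tubes.

\begin{lemma}\label{lem:tube}
\leavevmode
\begin{enumerate}
\item Let $t:\calS\to Q$ be a holomorphic map to a ball about $0\in\C^k$ whose
fibers are normal surfaces. Let $F$ be holomorphic and $\rho$ smooth on $\calS$,
with $t$ proper on $\{\rho\le0\}$. Let $W_t$ be the fiber of
$\{\rho\le0,\ |F|\le\delta\}$ over $t$. Suppose that $(W_0,F)$ is a tube, and
that $\calS$ is smooth and $t$ is a submersion along $\partial W_0$. Then, for
small $t$, $(W_t,F)$ is a tube with the same monodromy.
\item A tube that contains no compact analytic set of positive dimension has
finitely many special points.
\item Let $(W,f)$ be a tube with finitely many special points. If the germ
$f-f(p)$ has positive monodromy at each singular point $p\in W$ of the surface,
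then $(W,f)$ has positive monodromy.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By properness, $\partial W_t$ lies in any given neighborhood of
$\partial W_0$ for small $t$, and the conditions defining a tube are open.
Ehresmann's theorem, with $t$ as an additional parameter, identifies the surface
bundles together with their boundary trivializations.

(ii) The special points of $W$ form a compact analytic subset of
$W\setminus\partial W$.

(iii) The germ $f-f(p)$ is reduced at each special point $p$, since a multiple
component would consist of special points. Choose disjoint Milnor balls about
these points, and much smaller disks about their images. Over each disk, $f$ is
a trivial bundle outside the balls. So the monodromy around the disk is the
product of the monodromies of the germs above its center, extended by the
identity. The monodromy of $W$ is a product of conjugates of these classes. The
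factors from singular points of the surface are positive by hypothesis. The
others are monodromies of plane curve singularities, which are positive by
morsification.
\end{proof}

\section{Main theorem}\label{sec:main}

We begin with the proposition that replaces the $\bar\partial$-estimates. Let
$(X,0)$ be singular, fix a deformation $t:\calX\to Q$ as in Theorem
\ref{thm:BO}, and let $E\subset\tilde X$ be the exceptional curve. By normality,
$R$ is the ring of germs of holomorphic functions on $\tilde X$ along $E$. Let
$A\subset R$ be the subalgebra of the germs that extend holomorphically to a
neighborhood of $E$ in $\calX$.

\begin{prop}\label{prop:extension}
We have $\dim_\C R/A=p_g$ and $\mm^{2p_g}\subset A$.
\end{prop}

\begin{proof}
By Theorem \ref{thm:convex} we may replace $\calX$ by a holomorphically convex
neighborhood of $E$. Let $\sigma:\calX\to\calY$ be its Remmert reduction. The
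function $t$ is constant on each connected compact analytic set, so all such
sets of positive dimension lie in $E$. Hence the proper map $\sigma$ contracts
$E$ to a point $y$ and is injective elsewhere. The sheaf
$R^1\sigma_*\calO_\calX$ is coherent and supported at $y$, so its stalk $M$ at
$y$ has finite dimension. Moreover $R^2\sigma_*\calO_\calX=0$, because the
fibers of $\sigma$ have dimension at most one. Thus
\[
0\longrightarrow\calO_\calX\xrightarrow{\ t\ }\calO_\calX
\longrightarrow\calO_{\tilde X}\longrightarrow0
\]
induces an exact sequence
\begin{equation}\label{eq:sequence}
0\longrightarrow A\longrightarrow R\xrightarrow{\ \partial\ }M
\xrightarrow{\ t\ }M\longrightarrow(R^1\pi_*\calO_{\tilde X})_0
\longrightarrow0 .
\end{equation}
The kernel and the cokernel of an endomorphism of $M$ have the same dimension.
This gives $\dim R/A=p_g$.

Let $\lambda:R\to\C$ be any linear form vanishing on $A$, and consider the ideal
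$I=\{u\in R:\lambda(uR)=0\}$. Since $A$ is closed under multiplication,
$a\mapsto\lambda(a\,\cdot)$ is a linear map $A\to(R/A)^*$, and its kernel lies
in $I$. So $\dim R/I\le2p_g$. As $R$ is local, this forces
$\mm^{2p_g}\subset I\subset\ker\lambda$. Since $\lambda$ was arbitrary,
$\mm^{2p_g}\subset A$.
\end{proof}

The next lemma lets us replace a function by a more general one.

\begin{lemma}\label{lem:general}
Let $f\in\mm$ be reduced, let $h_1,\dots,h_k\in\mm$, and put
$f_\epsilon=f+\sum\epsilon_ih_i$. For all small $\epsilon\in\C^k$ the germ of
$f_\epsilon$ at $0$ is reduced. If its monodromy is positive for one such
$\epsilon$, then so is the monodromy of $f$.
\end{lemma}

\begin{proof}
Take a Milnor tube of $f$ in a ball on which the $h_i$ are defined. By Lemma
\ref{lem:tube}(i), it deforms to a tube $(W_\epsilon,f_\epsilon)$ with the same
monodromy. This tube lies in $\C^N$, so it has finitely many special points by
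Lemma \ref{lem:tube}(ii). In particular $f_\epsilon$ is reduced at $0$. The
surface has no singular point other than $0$, and Lemma \ref{lem:tube}(iii)
applies.
\end{proof}

\begin{thm}\label{thm:main}
Let $f\in\mm$ be a reduced germ on a normal surface singularity $(X,0)$. The
monodromy of $f$ has a positive factorization in each of the following cases.
\begin{enumerate}
\item $f\in A$ for some deformation as in Theorem \ref{thm:BO}. This holds if
$f\in\mm^{2p_g}$, and in particular if $X$ is rational.
\item $X$ is smoothable.
\item There are a modification $X'\to X$ whose singular points are smoothable
and a germ $h\in\mm$ that vanishes to order exactly one along each exceptional
curve of $X'$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Let $F$ extend $f$ to a neighborhood of $E$ in $\calX$. Take a Milnor tube
of $f$ in a ball so small that its preimage in $\tilde X$ lies in this
neighborhood. Extend $\rho$ to $\calX$ by means of a $C^\infty$ trivialization.
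For small $t\ne0$, Lemma \ref{lem:tube}(i) gives a tube $(W_t,F)$ in $X_t$ with
the monodromy of $f$. The surface $X_t$ is smooth, connected and non-compact,
and it contains no compact curve. So the monodromy is positive by parts (ii) and
(iii) of that lemma. The second assertion follows from Proposition
\ref{prop:extension}.

(ii) Embed a smoothing $\calY$ in $\C^N\times\C$, with the parameter $t$ as last
coordinate. Then $f$ is the restriction of a holomorphic germ $F$ on $\C^N$.
Since $t$ is flat, $\calY$ is smooth and $t$ is a submersion at the smooth
points of $X$. By Lemma \ref{lem:tube}(i), the Milnor tube of $f$ deforms to a
tube in a smooth fiber. That fiber lies in $\C^N$, and we conclude as in (i).

(iii) Both $f$ and $h$ vanish along every exceptional curve of $X'$, and $h$
does so to order one. Hence $g=f+\epsilon h$ has order one along all of them,
except for finitely many $\epsilon$. Fix a small $\epsilon$ with this property.
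By Lemma \ref{lem:general}, $g$ is reduced and it is enough to treat $g$. Lift a
Milnor tube of $g$ to $X'$. Its special points lie on the exceptional curves. A
general point of such a curve is a smooth point of $X'$ at which $dg\ne0$, so
the special points are finite in number. At each singular point of $X'$ the germ
of $g$ has positive monodromy by (ii). Lemma \ref{lem:tube}(iii) ends the proof.
\end{proof}

\begin{remark}
Cases (ii) and (iii) use none of the theorems of Section \ref{sec:complex}. Case
(iii) applies to the normalized cone over any smooth projective curve: take for
$X'$ the blow-up of the vertex of the cone and for $h$ a general linear form.
Such cones need not be smoothable, as elliptic normal curves of degree at least
$10$ show \cite{Pin}.
\end{remark}

\subsection*{The limits of the extension argument}

Proposition 4.1 of \cite{Por} asserts that, in a deformation of a strongly
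pseudoconvex manifold, every holomorphic function on the central fiber has a
$C^\infty$ extension that is holomorphic on the nearby fibers. For the
deformation to which it is applied there, such extensions give nothing beyond
case (i) of Theorem \ref{thm:main}.

\begin{prop}\label{prop:converse}
Suppose that $f\in R$ extends to a $C^\infty$ function $F$ near $E$ in $\calX$
which is holomorphic on each fiber of $t$. Then $f\in A$.
\end{prop}

\begin{proof}
The finite-dimensional $\calO_{\calY,y}$-module $M$ is annihilated by some power
$t^N$. In local holomorphic coordinates $(x,t)$, let
$\sum a_{jk}(x)\,t^j\bar t^{\,k}$ be the Taylor series of $F$ along $t=0$. The
$a_{jk}$ are holomorphic because $F$ is holomorphic in $x$. A holomorphic change
$x'=x'(x,t)$ therefore preserves the degree in $\bar t$. So the sums
$\sum_{j\le N}a_{j0}t^j$ glue to a section $s$ of $\calO_\calX/(t^{N+1})$ near
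$E$, which restricts to $f$.

Let $\partial'$ be the connecting map of the sequence defined by multiplication
by $t^{N+1}$. This sequence maps to the one defined by $t$, by $t^N$ on the left
term and by the identity on the middle term. Hence
$\partial f=t^N\partial's=0$, and $f\in A$ by \eqref{eq:sequence}.
\end{proof}

If $p_g>0$, then $A$ is a proper subspace of $R$ containing $\C+\mm^{2p_g}$. A
general polynomial of degree $2p_g$ without constant term then lies outside $A$.
So \cite[Proposition 4.1]{Por} fails on every non-rational singularity, whichever
deformation is taken in Theorem \ref{thm:BO}. The remaining steps of \cite{Por}
would work with a family $f_t$ that is merely continuous in the $C^1$ topology.
The following example rules this out too.

\begin{example}\label{ex:elliptic}
Let $C=\C/\Lambda$ be an elliptic curve with coordinate $z$, scaled so that the
disk $U=\{|z|<3\}$ embeds in $C$. Glue $(C\setminus\{0\})\times\C$, with fiber
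coordinate $w$, to $U\times\C$, with fiber coordinate $v$, by
\[
w=zv+\frac tz .
\]
This gives a holomorphic family of affine line bundles $X_t\to C$. The surface
$X_0$ is a line bundle of degree $-1$, so it is the minimal resolution of a
simple elliptic singularity. On it, $f=w=zv$ is a holomorphic function with
reduced divisor. For $t\ne0$ there is no compact curve in $X_t$. Otherwise its
fiberwise barycenter would be a section, that is, an elliptic function with a
single simple pole.

Let $B=\{|z|\le1,\ |v|\le1\}$. Let $C_t\subset X_t$ be the compact bordered
curve defined by $w=0$ over $C\setminus\{|z|<1\}$. Suppose that, for a sequence
of non-zero $t\to0$, there are functions $f_t$ holomorphic near $B\cup C_t$ that
converge to $zv$ uniformly on $B$. Write $f_t=\sum a_{ij}(t)z^iv^j$ on $B$. By
Cauchy's estimates the $a_{ij}(t)$ are uniformly bounded, and $a_{11}(t)\to1$.
The form $f_t\,dz$ is holomorphic on $C_t$, and $v=-t/z^2$ on $\partial C_t$.
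For $|t|<1$, Stokes' theorem gives
\[
0=\frac1{2\pi i}\oint_{|z|=1}f_t\Bigl(z,-\frac t{z^2}\Bigr)\,dz
=\sum_{j\ge1}a_{2j-1,j}(t)\,(-t)^j .
\]
Dividing by $t$ we get $a_{11}(t)=O(|t|)$, a contradiction.

To put this in the setting of \cite{Por}, trivialize the family smoothly by
$w\mapsto w-\chi(z)t/z$, where $\chi$ is supported in $U$ and equals $1$ on
$\{|z|\le2\}$. Then restrict it to a large strongly pseudoconvex disk bundle in
$X_0$. For small $t$ the fibers are strongly pseudoconvex with smooth boundary,
and they contain $B\cup C_t$ in their interiors.
\end{example}

\begin{remark}
There is also a topological reason for this failure. The function $f=zv$ has a
single Morse point, its fiber is a one-holed torus, and its vanishing cycle is
parallel to the boundary. A holomorphic $f_t$ that is $C^1$-close to $f$ would
have the same properties. Its singular fiber would then contain a compact curve
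of genus one, and $X_t$ has none. The monodromy is a right-handed boundary
twist, so the example does not contradict (P). It does show that the Kohn
solutions used in \cite{Por} need not be continuous at $t=0$, where
$\dim H^1(X_t,\calO)$ jumps.
\end{remark}

\section{Consequences of the main theorem}\label{sec:consequences}

Let $\phi$ be fully right-veering, and realize it as the monodromy of a germ $f$
on $(X,0)$ by Theorem \ref{thm:pichon}. Let $\Gamma$ be the dual graph of a good
resolution, and let $m_i$ be the order of $f$ along $E_i$. Such a weighted graph
can be computed from the Nielsen invariants of $\phi$ \cite{Pic}, so the next
criterion is topological.

\begin{cor}\label{cor:graph}
Delete from $\Gamma$ the vertices with $m_i=1$. Suppose that each remaining
connected component is rational or satisfies \eqref{eq:heavy}, with valences
counted in that component. Then $\phi$ has a positive factorization.
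\end{cor}

\begin{proof}
The components are negative definite, so they can be contracted to normal points
\cite{Gra}. This gives a modification $X'\to X$ on which $f$ has order one along
every exceptional curve. The lifted Milnor tube thus has finitely many special
points. At a rational singular point of $X'$, the germ of $f$ has positive
monodromy by Theorem \ref{thm:main}(i). At the other singular points it has
positive monodromy by Theorems \ref{thm:CNP} and \ref{thm:main}(iii). Now apply
Lemma \ref{lem:tube}(iii).
\end{proof}

The second criterion does not use Theorem \ref{thm:pichon}. For the one-holed
torus it is due to Honda, Kazez and Mati\'c \cite{HKM}.

\begin{cor}\label{cor:periodic}
Let $\Si$ be connected, with connected boundary. Let $\phi\in\Mod(\Si)$ be freely
isotopic to a diffeomorphism that generates a finite group $G$, and suppose that
$\Si/G$ has genus zero. If the fractional Dehn twist coefficient of $\phi$ is
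positive, then $\phi$ has a positive factorization.
\end{cor}

\begin{proof}
We may assume that $\Si$ is not a disk. The group $G$, of order $n$, acts freely
on $\partial\Si$, and $\Si\to\Si/G$ is a cyclic branched cover of a disk. So we
can identify $\Si$ with the normalization of
\[
y^n=\prod_{i=1}^s(x-x_i)^{a_i},\qquad |x|\le2,
\]
where the $x_i$ are distinct, $|x_i|\le1$ and $0<a_i<n$. Let $\psi\in\Mod(\Si)$
be the lift of the right-handed boundary twist of the disk that fixes
$\partial\Si$ pointwise. It twists a collar of $\partial\Si$ by $1/n$ of a turn
and agrees with a generator of $G$ outside the collar. Thus $\psi^n$ is the
boundary twist of $\Si$, and $\phi$ is freely isotopic to a power of $\psi$.
Freely isotopic classes differ by a power of the boundary twist, so
$\phi=\psi^k$ for some integer $k$. The coefficient of $\phi$ is $k/n$. Hence
$k>0$, and it suffices to show that $\psi$ is positive.

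Choose small general $b_1,\dots,b_s\in\C$, and let $W$ be the normalization of
\[
y^n=\prod_{i=1}^s(x-x_i\tau-b_i)^{a_i},\qquad |x|\le2,\quad|\tau|\le1 .
\]
The branch lines $x=x_i\tau+b_i$ avoid $\{|x|=2\}$ and meet only in double
points, all in $\{|\tau|<1\}$. Away from the preimages of these points, $W$ is
smooth and $\tau$ is a submersion. So $(W,\tau)$ is a tube with finitely many
special points. As $\tau$ runs around the unit circle, the branch points perform
one full positive twist. The trivialization of $\{|x|=2\}$ over the
$\tau$-disk lifts to $W$, so the monodromy of the tube is $\psi$.

A normal finite cover of a smooth surface, branched along a normal crossing
divisor, has only cyclic quotient singularities, and these are rational
\cite[Chapter III]{BHPV}. By Theorem \ref{thm:main}(i) and Lemma
\ref{lem:tube}(iii), $\psi$ is positive.
\end{proof}

We close with what is left of (P). Any reduced $f$ can be taken as one of the
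coordinates of an embedding of $X$. By Lemma \ref{lem:general}, (P) is therefore
equivalent to an affirmative answer to the first question below.

\medskip
\textbf{Question 1.} Does a general linear form on a normal surface singularity
$(X,0)\subset(\C^N,0)$ always have positive monodromy?

\medskip
\textbf{Question 2.} Does Corollary \ref{cor:periodic} remain true when $\Si/G$
has positive genus, or when $\Si$ has several boundary components, all with
positive coefficient?

\end{document}
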